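\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Ent}{\mathrm H}
\newcommand{\can}{\mathsf{can}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof That Turnstile Algorithms for Polynomial-Length Streams Are Linear Sketches}
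\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can every small-space turnstile algorithm be replaced by a linear sketch of the same size? Jiang, Liu, and Yu recently showed that it can, provided the algorithm is correct on streams of polynomial length: $S$ bits of memory yield a sketch with $O(S)$ measurements and $O(S)$ bits in total. Their proof rests on a structure theorem for the large spectrum of dense pieces of a discrete Gaussian.

We give a short, self-contained proof of their theorem, with a smaller polynomial for the stream length. It covers approximation and relation problems, strict turnstile streams, and read-once branching programs. The main observation is that, after fixing a few integer linear forms, the shifts that the algorithm barely notices contain a dense set that is \emph{exactly} closed under addition inside a cube. Rounding errors therefore never propagate. Our first lemma on translation invariance also gives their mollified reduction for smooth problems.
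\end{abstract}

\section{Introduction}

A turnstile stream builds a vector $x\in\Z^n$ from zero by updates $x\leftarrow x\pm e_i$. A streaming algorithm reads the updates once, keeps $S$ bits of memory, and answers a question about $x$ at the end. The usual way to design one is to store $\cA(x)$ for a random linear map $\cA$. Such an algorithm is called a linear sketch. Lower bounds are much easier to prove for sketches than for general algorithms, so one would like to know whether the two models have the same power.

Li, Nguyen, and Woodruff~\cite{LNW14} proved such an equivalence for algorithms that tolerate extremely long streams. Kallaugher and Price~\cite{KP20} showed that it fails for streams of linear length. The polynomial case was settled by Jiang, Liu, and Yu~\cite{JLY26}, who derived many new streaming lower bounds from it. To our knowledge, theirs is the only previous proof.

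\subsection{Our results}

We give a simpler proof of the main theorem of~\cite{JLY26}. Here is the statement for computing a function.

\begin{theorem}[Exact reduction, see Theorem~\ref{thm:exact} and Corollary~\ref{cor:exact}]
Let $K\ge n$ be sufficiently large. Suppose an $S$-bit algorithm computes $f$ with probability at least $1-\delta$ on every turnstile stream of length at most $20(nK)^7$. Then a linear sketch of dimension $O(S)$, using $O(S)$ bits, computes $f(x)$ with probability at least $1-6\delta$ for every $x$ with $\|x\|_\infty\le K$.
\end{theorem}

Corollary~\ref{cor:exact} is the formal version of the main theorem of~\cite{JLY26} (their Corollary~6.1.7), with the same parameter range and constants. For inputs of norm at most $D$, their hypothesis involves streams of length at least $\max\{n^{32},D^{12}\}$. Ours involves length $O(n^7\max\{n,D\}^7)$.

Their second reduction concerns problems whose answer is stable under Gaussian noise. It follows from a part of our argument.

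\begin{theorem}[Informal mollified reduction, see Theorem~\ref{thm:mollified}]
Let $R\ge n^8$, and let $\cI$ be a distribution on inputs of norm at most $R^{5/4}$. Suppose a problem is smooth on $\cI$ under Gaussian noise of radius $R$, and an $S$-bit algorithm solves it on all streams of length at most $R^{7/2}$. Then it is solved on $\cI$, up to constant factors in the errors, by an integer sketch with $O(S/\log R)$ rows and entries bounded by $R$.
\end{theorem}

Both theorems assume correctness on all short streams, as do Theorems~1.1 and~1.2 of~\cite{JLY26}. That paper also has versions (its Theorems~6.1.6 and~6.2.4) that assume correctness only on particular Gaussian streams. We test the algorithm on different streams, and we do not reprove those versions.

\subsection{Related work}

\paragraph{Equivalences between streaming and sketching.}
The reductions of Ganguly~\cite{Gan08}, of~\cite{LNW14}, and of Ai, Hu, Li, and Woodruff~\cite{AHLW16} analyze the transition graph of the algorithm. For updates in a finite group, Hosseini, Lovett, and Yaroslavtsev~\cite{HLY19} instead feed the algorithm random increments, condition on its states, and apply Chang's lemma.

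Jiang, Liu, and Yu carried this plan over to $\Z^n$. They prove a Rudin inequality and a Chang-type bound for discrete Gaussians, and they cover the large spectrum by geometric chains. They then round the chains to a finite group, controlling the propagated error by resets and by promoting short vectors to lines. Symmetrization and a Fej\'er kernel estimate give translation invariance, and the minimax principle gives a worst-case guarantee. None of these steps appears in our proof.

\paragraph{Ideas taken from earlier work.}
The random prefix and the conditioning on states come from~\cite{HLY19,JLY26}. From~\cite{JLY26} we also take the reduction to translation invariance, the decoding of metric problems, the mollifying noise, the padding for branching programs, and the accounting in which a rounded frequency is paid for by polynomially many distinguishable points.

That small entropy increments make a random walk almost invariant goes back to Kaimanovich and Vershik~\cite{KV83}. Quantitative forms appear in~\cite{EK10,BDKY15,Oza18}. Our gap argument is in the spirit of the ``no small subgroups'' arguments for Hilbert's fifth problem~\cite{Tao14}. We use the Steinitz lemma as Eisenbrand and Weismantel~\cite{EW20} do, to keep partial sums in a cube. The packing argument is the standard one behind Ruzsa's covering lemma~\cite{TV06}. The choice of coordinates in Section~\ref{sec:mollified} resembles the deterministic reduction of~\cite{KP20}.

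\section{Technical overview}

\paragraph{Reduction to translation invariance.}
We feed the algorithm $M$ uniformly random increments from a large cube, with sum $Y$, followed by the increment $x-Y$. Given the memory states between increments, the increments are independent and uniform on sets of typical density $2^{-O(S)}$. If $Y$ and $Y+v$ are close in total variation, the algorithm behaves almost identically on $x$ and $x+v$. So we need a subgroup $L\le\Z^n$ of index $2^{O(S)}$ whose short vectors all have this property. The sketch is then $x\bmod L$.

\subsection{Many shifts are harmless}

The entropy of $Y$ is only $O(n\log(nM))$, so some increment adds very little entropy. The differences of its typical values are then harmless shifts. By Parseval's identity, the Hellinger distance caused by a shift $v$ is an average of $|1-e^{2\pi i\ip\xi v}|^2$ over frequencies $\xi$. Sampling from this average gives a finite set $\Lambda$ of frequencies and a seminorm
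\[
|v|_\Lambda=\max_{\xi\in\Lambda}\operatorname{dist}(\ip\xi v,\Z).
\]
Short vectors with $|v|_\Lambda\le2\theta$ are harmless, where $\theta$ is inverse polynomial. Moreover, a large cube contains only $2^{O(S)}$ points at pairwise distance more than $\theta$.

\subsection{Opening a gap}

The set $\{v:|v|_\Lambda\le2\theta\}$ is not closed under addition, because a sum of two elements may have seminorm in $(2\theta,4\theta]$. We remove all such vectors. If $v$ is one, some frequency $\xi$ separates about $1/\theta$ multiples of $v$. We round $\xi$ to an integer linear form and pass to its kernel. This costs $O(\log(1/\theta))$ bits, and it multiplies the size of a separated set by about $1/\theta$. The total cost is therefore $O(S)$ bits.

Afterwards the small vectors in the kernel are exactly closed under addition within a cube, and no approximation remains. The Steinitz lemma and hashing modulo a prime turn this set into the subgroup $L$.

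\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:bohr} constructs $L$ from $\Lambda$, and Section~\ref{sec:invariance} constructs $\Lambda$. Section~\ref{sec:transfer} proves the two reductions.

\section{Preliminaries and notations}\label{sec:prelim}

We write $C_a=\{v\in\Z^n:\|v\|_\infty\le a\}$ and $\Omega=\{0,\dots,w-1\}^n$, where the width $w\ge2$ is specified at each use. The \emph{density} of $A\subseteq\Omega$ is $|A|/w^n$. For real $t$, let $\|t\|$ be its distance to $\Z$, and let $e(t)=e^{2\pi it}$. Then
\begin{equation}\label{eq:chord}
4\|t\|\le|1-e(t)|\le2\pi\|t\|.
\end{equation}
The symbol $\log$ has base two, while entropy and relative entropy use $\ln$. All implied constants are absolute.

\subsection{Randomized streaming algorithms and linear sketches}

We use the model of~\cite{JLY26}. The length of a stream is its number of unit updates. A stream is \emph{strict} if every intermediate vector is nonnegative. An $S$-bit algorithm, where $S\ge1$, is a distribution over deterministic algorithms with at most $2^S$ states. Its random seed is not charged to its space.

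A deterministic linear sketch is a homomorphism $\cA$ from $\Z^n$ to an Abelian group, together with a decoder that maps $\cA(x)$ to an output. Its \emph{image size} is $|\cA(\Z^n)|$. It has \emph{dimension} $m$ if the group is $\Z^m$ or $(\R/\Z)^m$. A randomized linear sketch is a distribution over deterministic ones.

A \emph{relation problem} is a set $\cR\subseteq\Z^n\times\cO$ of valid input--output pairs. A \emph{metric problem} with accuracy $\epsilon\ge0$ consists of a metric space $(\mathcal M,d)$, a set $\cO\subseteq\mathcal M$ of outputs, and a map $f:\Z^n\to\mathcal M\cup\{*\}$. An output $o$ is valid for $x$ if $d(o,f(x))\le\epsilon$. We set $d(o,*)=0$, so $*$ marks inputs outside the promise. Computing a function is the case of the discrete metric with $\epsilon=0$.

\subsection{Seminorms and packing}

A \emph{seminorm} on $\Z^n$ is a nonnegative, even, subadditive function $h$ with $h(0)=0$. A set is \emph{$(h,\theta)$-separated} if $h(u-v)>\theta$ for all distinct $u,v$ in it. A finite nonempty set $\Lambda\subseteq[0,1)^n$ of \emph{frequencies} defines the seminorm
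\[
|v|_\Lambda=\max_{\xi\in\Lambda}\|\ip\xi v\|.
\]
Its balls are called \emph{Bohr sets}.

\begin{fact}[Packing]\label{fact:packing}
Let $r\ge1$ be an integer and $w=2nr$. Suppose $A\subseteq\Omega$ has density at least $2^{-t}$, and $h(x-x')\le\theta$ for all $x,x'\in A$. Then every $(h,\theta)$-separated set $P\subseteq C_r$ has at most $2^{t+2}$ points.
\end{fact}

\begin{proof}
The translates $A+u$ for $u\in P$ are disjoint. They lie in a cube with $(w+2r)^n=(1+1/n)^nw^n<4w^n$ points.
\end{proof}

\subsection{Standard inequalities}

For probability distributions $p,q$ on $\Z^n$,
\begin{equation}\label{eq:hellinger}
\dTV(p,q)\le\|\sqrt p-\sqrt q\|_2,
\qquad
\|\sqrt p-\sqrt q\|_2^2\le D_{\rm KL}(p\,\|\,q).
\end{equation}
The first inequality is Cauchy--Schwarz. The second follows by applying $-\ln t\ge1-t$ to $t=\sqrt{q/p}$. For random variables, $\dTV$ denotes the distance between their laws.

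\begin{fact}[Steinitz lemma~\cite{GS80}]\label{fact:steinitz}
Fix a norm on $\R^n$. Any finite list of vectors of norm at most $a$ with sum zero can be ordered so that every partial sum has norm at most $na$.
\end{fact}

\subsection{Global parameters}

The exact reduction uses one integer $K\ge\max\{n,2\}$, and the following quantities derived from it.

\begin{center}
\begin{tabular}{ll}
\toprule
Parameter & Role\\
\midrule
$\theta=1/(20K)$ & scale of the Bohr set\\
$\rho=4n^2K$ & radius of the cube in which we open a gap\\
$r=nK\rho$ & radius of the cube in which we count separated points\\
$w=2nr=8n^4K^2$ & width of a random increment\\
$M=n^2K^5$ & number of random increments\\
\bottomrule
\end{tabular}
\end{center}

\section{Subgroups inside Bohr sets}\label{sec:bohr}

This section shows that a large Bohr set contains all short vectors of a subgroup of small index.

\begin{theorem}\label{thm:bohr}
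Let $T\ge2$, and suppose every $(|\cdot|_\Lambda,\theta)$-separated subset of $C_r$ has at most $T$ points. Then there is a subgroup $L\le\Z^n$ of index $T^{O(1)}$ such that $|v|_\Lambda\le2\theta$ for every $v\in L\cap C_{2K}$.
\end{theorem}

\subsection{A gap in the seminorm}

\begin{lemma}[Gap]\label{lem:gap}
Under the hypothesis of Theorem~\ref{thm:bohr}, there is an integer matrix $\Pi$ with $d$ rows and entries bounded by $K^{O(1)}$, where $K^d\le T$, such that no $v\in C_\rho\cap\ker\Pi$ satisfies $2\theta<|v|_\Lambda\le4\theta$.
\end{lemma}

\begin{proof}
Put $Q=n^2K\rho/\theta$, which is $K^{O(1)}$. Start with no rows. While some $v\in C_\rho\cap\ker\Pi$ has $2\theta<|v|_\Lambda\le4\theta$, choose $\xi\in\Lambda$ attaining the maximum in $|v|_\Lambda$ and append the row $\lfloor Q\xi\rfloor$, rounded coordinatewise. Let $v_i$, $\xi_i$, and $a_i$ be the vector, frequency, and row of step~$i$. Since $\|\xi_i-a_i/Q\|_\infty\le1/Q$,
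\begin{equation}\label{eq:round}
v\in C_\rho\ \text{ and }\ \ip{a_i}v=0
\quad\Longrightarrow\quad
\|\ip{\xi_i}v\|\le\frac{n\rho}Q=\frac\theta{nK}.
\end{equation}
In particular $\ip{a_i}{v_i}\ne0$, whereas $v_i$ is orthogonal to all earlier rows. Each step thus raises the rank of $\Pi$, and the process stops after $d\le n$ steps.

Consider the $K^d$ sums $\sum_ic_iv_i$ with $c_i\in\{0,\dots,K-1\}$. They lie in $C_r$. The difference of two sums with different coefficients has the form $u=\sum_{j\ge i}c_jv_j$, with $c_i\ne0$ and all $|c_j|<K$. Because $4\theta K<1/2$,
\[
\|\ip{\xi_i}{c_iv_i}\|=|c_i|\,\|\ip{\xi_i}{v_i}\|>2\theta.
\]
For $j>i$ we have $\ip{a_i}{v_j}=0$, so \eqref{eq:round} gives $\|\ip{\xi_i}{c_jv_j}\|\le\theta/n$. Hence $|u|_\Lambda>\theta$. The sums are therefore distinct and separated, and $K^d\le T$.
\end{proof}

\subsection{From local subgroups to subgroups}

Call $N\subseteq C_\rho$ a \emph{local subgroup} if $0\in N$, $N=-N$, and $(N+N)\cap C_\rho\subseteq N$.

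\begin{lemma}[Local subgroups]\label{lem:local}
Let $N$ be a local subgroup and let $T\ge2$. Suppose every subset of $C_{2nK}$ with more than $T$ points contains two distinct points whose difference is in $N$. Then there is a subgroup $L\le\Z^n$ of index $T^{O(1)}$ with $L\cap C_{2K}\subseteq N$.
\end{lemma}

\begin{proof}
Let $U$ be the real span of $N\cap C_{4K}$, and choose a basis $b_1,\dots,b_k\in N\cap C_{4K}$ of $U$. Put $H=U\cap\Z^n$, and let $\Gamma$ be the subgroup generated by $N\cap H\cap C_{4nK}$.

\medskip\noindent\emph{Step 1: $\Gamma\cap C_{2K}\subseteq N$.}
Write $v\in\Gamma\cap C_{2K}$ as a sum of elements of $N\cap C_{4nK}$, and append the term $-v$. By Fact~\ref{fact:steinitz}, the terms can be ordered so that all partial sums $s_0=0,s_1,\dots,s_\ell=0$ lie in $C_\rho$. Say the appended term is in position $i$. Induction forward from $s_0$ gives $s_{i-1}\in N$, and induction backward from $s_\ell$ gives $s_i\in N$. Hence $v=s_{i-1}-s_i\in N$.

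\medskip\noindent\emph{Step 2: $[H:\Gamma]\le T$.}
By subtracting integer multiples of the $b_i$, we see that every coset of $\Gamma$ in $H$ contains a point $\sum_ic_ib_i$ with all $|c_i|\le1/2$. This point lies in $C_{2nK}$. If two such points differ by an element of $N$, that element lies in $N\cap H\cap C_{4nK}\subseteq\Gamma$. So there are at most $T$ cosets.

\medskip\noindent\emph{Step 3: for some prime $p\le T^{O(1)}$, a homomorphism $g:\Z^n\to\mathbb F_p$ vanishes on $H$ and at no point of $C_{2K}\setminus H$.}
If $H=\Z^n$, take $p=2$ and $g=0$. Assume now that $H\ne\Z^n$. Since $N\cap C_{4K}\subseteq H$, points of $C_{2K}$ in different cosets of $H$ never differ by an element of $N$. Thus $C_{2K}$ meets at most $T$ cosets of $H$. Some $e_i$ is outside $U$, and then $0,e_i,\dots,2Ke_i$ lie in different cosets. Hence $T>2K\ge2n$.

Choose $u_1,\dots,u_t\in C_{2K}$, one from each coset other than $H$ that meets $C_{2K}$. The matrix with columns $b_1,\dots,b_k,u_j$ has a nonzero minor $\Delta_j$ of order $k+1$, and $|\Delta_j|\le(4nK)^n\le T^{2T}$. The product of the $\Delta_j$ therefore has at most $2T^3$ prime factors. Among the first $O(T^3)$ primes there is a prime $p>T$ dividing no $\Delta_j$, and $p\le T^{O(1)}$ by Chebyshev's estimate.

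If $u_j\in H+p\Z^n$, then linearity of the minor in its last column gives $p\mid\Delta_j$. So each $u_j$ is nonzero in the $\mathbb F_p$-vector space $\Z^n/(H+p\Z^n)$. A uniformly random linear form on this space vanishes at some $u_j$ with probability at most $t/p<1$. Any form that vanishes at none of them gives $g$.

\medskip\noindent\emph{Step 4: the subgroup.}
The quotient $\Z^n/H$ is torsion-free, so $H$ is a direct summand of $\Z^n$. Let $P:\Z^n\to H$ be a projection, and put
\[
L=\{v\in\Z^n:g(v)=0\text{ and }Pv\in\Gamma\}.
\]
Its index is at most $pT$ by Step~2. If $v\in L\cap C_{2K}$, then $v\in H$ by Step~3. Hence $v=Pv\in\Gamma$, and $v\in N$ by Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bohr}]
Take $\Pi$ from Lemma~\ref{lem:gap}, and put
\[
N=\{v\in C_\rho\cap\ker\Pi:|v|_\Lambda\le2\theta\}.
\]
If $u,v\in N$ and $u+v\in C_\rho$, then $|u+v|_\Lambda\le4\theta$, and the gap forces $|u+v|_\Lambda\le2\theta$. So $N$ is a local subgroup.

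On $C_{2nK}$, the map $\Pi$ takes at most $V=K^{O(d)}\le T^{O(1)}$ values. Among more than $VT$ points of this cube, more than $T$ share a value of $\Pi$. These points are not $(|\cdot|_\Lambda,\theta)$-separated, so two of them differ by an element of $N$. Now apply Lemma~\ref{lem:local} with $VT$ in place of $T$.
\end{proof}

\section{Translation invariance}\label{sec:invariance}

For $s\ge1$, call a sequence $A_1,\dots,A_M\subseteq\Omega$ \emph{$s$-dense} if the product of its densities is at least $2^{-sM}$. Its \emph{random sum} is $Y=X_1+\dots+X_M$, where the $X_j$ are independent and $X_j$ is uniform on $A_j$.

For a finitely supported unit vector $\varphi\in\ell^2(\Z^n)$, we write $\tau_v\varphi=\varphi(\cdot-v)$ and
\[
h_\varphi(v)=\|\varphi-\tau_v\varphi\|_2.
\]
This is a seminorm, because translations are isometries.

\subsection{From entropy to a dense set of harmless shifts}

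\begin{lemma}[Entropy increment]\label{lem:entropy}
Let $w\ge2$ and $M\ge1$ be any integers, and put $\eta=4\sqrt{n\ln(Mw)/M}$. Let $Y$ be the random sum of an $s$-dense sequence. There are a finitely supported unit vector $\varphi$ and a set $A\subseteq\Omega$ of density at least $2^{-2s-1}$ such that
\[
\dTV(Y,Y+v)\le h_\varphi(v)\quad(v\in\Z^n),
\qquad
h_\varphi(x-x')\le\eta\quad(x,x'\in A).
\]
\end{lemma}

\begin{proof}
Let $Y_j=X_1+\dots+X_j$, with $Y_0=0$, and let $\nu_j$ be its law. Put $I_j=\Ent(Y_j)-\Ent(Y_{j-1})$. Since $\Ent(Y_{j-1})=\Ent(Y_j\mid X_j)$, this is the mutual information between $X_j$ and $Y_j$, that is,
\[
I_j=\E_{x\in A_j}D_{\rm KL}(\tau_x\nu_{j-1}\,\|\,\nu_j)\ge0.
\]
Let $2^{-s_j}$ be the density of $A_j$. We have $\sum_js_j\le sM$ and $\sum_jI_j=\Ent(Y)\le n\ln(Mw)=M\eta^2/16$. So the nonnegative quantity $s_j/s+16I_j/\eta^2$ has average at most $2$. Fix $j$ for which it is at most $2$. Then $s_j\le2s$ and $I_j\le\eta^2/8$.

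Put $\varphi=\sqrt{\nu_{j-1}}$ and $\psi=\sqrt{\nu_j}$. By \eqref{eq:hellinger}, $\E_{x\in A_j}\|\tau_x\varphi-\psi\|_2^2\le\eta^2/8$. By Markov's inequality, the set
\[
A=\{x\in A_j:\|\tau_x\varphi-\psi\|_2\le\eta/2\}
\]
contains at least half of $A_j$. For $x,x'\in A$ we get $h_\varphi(x-x')=\|\tau_x\varphi-\tau_{x'}\varphi\|_2\le\eta$.

Finally, adding an independent variable does not increase total variation distance. Hence $\dTV(Y,Y+v)\le\dTV(Y_{j-1},Y_{j-1}+v)\le h_\varphi(v)$, again by \eqref{eq:hellinger}.
\end{proof}

\subsection{From harmless shifts to a subgroup}

\begin{lemma}[Sampling frequencies]\label{lem:sample}
Let $K\ge9$ and $m=\lceil16nK^2\ln K\rceil$. Suppose $A$ is finite and nonempty, and $h_\varphi(x-x')\le\eta$ for all $x,x'\in A$, where $400mK^2\eta^2\le1$. Then there is a finite nonempty set $\Lambda$ of frequencies such that:
\begin{enumerate}
\item every $v\in C_{2K}$ with $|v|_\Lambda\le2\theta$ has $h_\varphi(v)\le1/K$;
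\item some $A'\subseteq A$ with $|A'|\ge|A|/2$ has $|x-x'|_\Lambda\le\theta$ for all $x,x'\in A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widehat\varphi(\xi)=\sum_x\varphi(x)e(-\ip\xi x)$. By Parseval's identity, $|\widehat\varphi|^2$ is a probability density on $[0,1)^n$, and for $\xi$ drawn from it,
\begin{equation}\label{eq:parseval}
h_\varphi(v)^2=\E_\xi|1-e(\ip\xi v)|^2.
\end{equation}
Let $\Lambda$ consist of $m$ independent samples of $\xi$.

For (1), fix $v\in C_{2K}$ with $h_\varphi(v)>1/K$, and put $q=\Pr_\xi[\|\ip\xi v\|>2\theta]$. By \eqref{eq:chord} and \eqref{eq:parseval},
\[
K^{-2}<(4\pi\theta)^2+4q<\tfrac12K^{-2}+4q.
\]
So $q>1/(8K^2)$, and $\Pr[|v|_\Lambda\le2\theta]\le e^{-qm}\le K^{-2n}$. By a union bound, (1) fails with probability at most $(4K+1)^nK^{-2n}<1/2$.

For (2), fix $x_0\in A$ and put $A'=\{x\in A:|x-x_0|_\Lambda\le\theta/2\}$. For each $x\in A$, Markov's inequality with \eqref{eq:chord} and \eqref{eq:parseval} gives
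\[
\Pr_\xi\bigl[\|\ip\xi{x-x_0}\|>\theta/2\bigr]\le\frac{\eta^2}{(2\theta)^2}=100K^2\eta^2\le\frac1{4m}.
\]
Hence $\E|A\setminus A'|\le|A|/4$, and (2) fails with probability at most $1/2$. Some choice of $\Lambda$ therefore satisfies both claims.
\end{proof}

\begin{corollary}\label{cor:invariance}
Let $K\ge n$ be a sufficiently large integer, $w=8n^4K^2$, and $M=n^2K^5$. Let $Y$ be the random sum of an $s$-dense sequence. There is a subgroup $L\le\Z^n$ of index $2^{O(s)}$ such that $\dTV(Y,Y+v)\le1/K$ for every $v\in L\cap C_{2K}$.
\end{corollary}

\begin{proof}
Take $\varphi$, $A$, and $\eta$ from Lemma~\ref{lem:entropy}. Here $\eta^2=O(\log K/(nK^5))$, so $400mK^2\eta^2=O(\log^2K/K)$ is at most $1$ for large $K$. Lemma~\ref{lem:sample} gives $\Lambda$ and a set $A'$ of density at least $2^{-2s-2}$. By Fact~\ref{fact:packing}, the hypothesis of Theorem~\ref{thm:bohr} holds with $T=2^{2s+4}$. Let $L$ be the resulting subgroup. Every $v\in L\cap C_{2K}$ has $|v|_\Lambda\le2\theta$, and hence $\dTV(Y,Y+v)\le h_\varphi(v)\le1/K$.
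\end{proof}

\section{From streaming algorithms to linear sketches}\label{sec:transfer}

\subsection{Exact reduction}

For $u\in\Z^n$, let $\can(u)$ be the block of $\|u\|_1$ unit updates that adds $u$ one coordinate at a time. The next definition and lemma allow a noise vector $Z$, so that they serve both reductions. In the exact reduction, $Z=0$.

\begin{definition}[Test streams]
Fix $w$, $M$, and a finitely supported random vector $Z\in\Z^n$. Draw $X_1,\dots,X_M$ uniformly from $\Omega$, independently of each other and of $Z$. The \emph{test stream} for $x$ is
\[
\can(X_1),\ \dots,\ \can(X_M),\ \can\Bigl(x+Z-\sum_jX_j\Bigr).
\]
Its final vector is $x+Z$, and its length is at most $2nwM+\|x+Z\|_1$.
\end{definition}

\begin{lemma}[Conditioning and decoding]\label{lem:decode}
Let $\cX\subseteq\Z^n$ and $0\le\tau<1/6$. Fix an $S$-bit algorithm, and let $o(x)$ be its random output on the test stream for $x$. Suppose that to each $(S+1)$-dense sequence, with random sum $Y$ independent of $Z$, we have assigned a homomorphism $\cA$ such that
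\begin{equation}\label{eq:fiber}
\dTV(Y-Z,\ Y-Z+x-y)\le\tau
\qquad\text{whenever }x,y\in\cX\text{ and }\cA(x)=\cA(y).
\end{equation}
Then there are randomized linear sketches, using only these homomorphisms, whose outputs $z(x)$ satisfy the following for every $x\in\cX$.
\begin{enumerate}
\item For a metric problem, $\Pr[d(z(x),f(x))>3\epsilon]\le6\Pr[d(o(x),f(x))>\epsilon]$.
\item For a relation, $\Pr[(x,z(x))\notin\cR]\le2\Pr[(x,o(x))\notin\cR]+\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a seed. Let $\sigma_0$ be the initial state, and let $\sigma=(\sigma_1,\dots,\sigma_M)$ list the states after each of the first $M$ blocks. Call a value of $\sigma$ \emph{heavy} if its probability is at least $2^{-(S+1)M}$. There are at most $2^{SM}$ values, so $\sigma$ is heavy with probability at least $1-2^{-M}\ge1/2$.

Given $\sigma$, let $A_j$ be the set of $u\in\Omega$ for which $\can(u)$ takes $\sigma_{j-1}$ to $\sigma_j$. The event that $\sigma$ occurs is exactly $\{X_j\in A_j\text{ for all }j\}$. So if $\sigma$ is heavy, the sequence $A_1,\dots,A_M$ is $(S+1)$-dense, and conditioned on $\sigma$, the vector $\sum_jX_j$ is distributed as its random sum $Y$.

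The sketch samples a seed, and then samples $\sigma$ conditioned on being heavy. Call this pair $\omega$. The sketch uses the homomorphism $\cA$ assigned to $A_1,\dots,A_M$. Let $\Phi(u)$ be the output of the algorithm after it reads $\can(u)$ from state $\sigma_M$. The conditional law of $o(x)$ given $\omega$ is the law $P_{\omega,x}$ of $\Phi(x+Z-Y)$. Since we conditioned on an event of probability at least $1/2$ for each seed, every set $F$ of outputs satisfies
\begin{equation}\label{eq:twice}
\E_\omega P_{\omega,x}(F)\le2\Pr[o(x)\in F].
\end{equation}

Given the value $\cA(x)$, the decoder picks a fixed representative $y\in\cX$ with $\cA(y)=\cA(x)$. By \eqref{eq:fiber}, $\dTV(P_{\omega,x},P_{\omega,y})\le\tau$. For a relation, the decoder outputs $\Phi(y+Z-Y)$, where $Y$ and $Z$ are fresh samples included in the randomness of the sketch. Claim~(2) now follows from \eqref{eq:twice}.

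For a metric problem, the decoder outputs a point $z\in\cO$ whose closed ball of radius $2\epsilon$ has $P_{\omega,y}$-mass more than $1/2$. If there is none, it outputs anything. We may assume $f(x)\ne*$. Let $G$ be the set of outputs within $\epsilon$ of $f(x)$. By \eqref{eq:twice} and Markov's inequality, $P_{\omega,x}(G)\ge2/3$ except with probability $6\Pr[o(x)\notin G]$ over $\omega$. When this bound holds, $P_{\omega,y}(G)>1/2$. Then every point of $G$ qualifies as $z$, and the ball around any qualifying $z$ meets $G$. Hence $d(z,f(x))\le3\epsilon$.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $K\ge n$ be a sufficiently large integer, and let $\cX\subseteq C_K$. Suppose an $S$-bit algorithm solves a problem with probability at least $1-\delta$ on every stream of length at most $20(nK)^7$ whose final vector is in $\cX$. Then there is a randomized linear sketch of dimension $O(S)$ and image size $2^{O(S)}$ with the following guarantee for every $x\in\cX$.
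\begin{enumerate}
\item For a metric problem with accuracy $\epsilon$, its output is within $3\epsilon$ of $f(x)$ with probability at least $1-6\delta$.
\item For a relation, its output is valid with probability at least $1-2\delta-1/K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $Z=0$, $w=8n^4K^2$, and $M=n^2K^5$. The test stream for $x\in\cX$ has length at most $16(nK)^7+nK$ and is independent of the seed. So $o(x)$ is valid with probability at least $1-\delta$.

To each $(S+1)$-dense sequence assign the quotient map $\Z^n\to\Z^n/L$, with $L$ from Corollary~\ref{cor:invariance}. Differences of points of $\cX$ lie in $C_{2K}$, so \eqref{eq:fiber} holds with $\tau=1/K$. Lemma~\ref{lem:decode} gives the two guarantees. The group $\Z^n/L$ has order $2^{O(S)}$. It is thus a product of $O(S)$ cyclic groups, and it embeds in $(\R/\Z)^{O(S)}$.
\end{proof}

We now recover the main theorem of~\cite{JLY26} in its original parameters.

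\begin{corollary}\label{cor:exact}
Let $R\ge n^8$ be a sufficiently large integer, let $1\le D\le R^{1/3}$, and let $\cX$ be a set of integer vectors of Euclidean norm at most $D$. Suppose an $S$-bit algorithm solves a problem with probability at least $1-\delta$ on every stream of length at most $R^4$ whose final vector is in $\cX$. Then there is a randomized linear sketch of dimension $O(S)$ and image size $2^{O(S)}$ with the following guarantee for every $x\in\cX$.
\begin{enumerate}
\item For a metric problem with accuracy $\epsilon$, its output is within $3\epsilon$ of $f(x)$ with probability at least $1-8\delta$.
\item For a relation, if $R\ge\delta^{-3}$, its output is valid with probability at least $1-3\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:exact} with $K=\lceil R^{1/3}\rceil$. Then $K\ge n$ and $\cX\subseteq C_K$. Also $20(nK)^7\le20\cdot2^7R^{77/24}\le R^4$ for large $R$. In case~(2), $1/K\le\delta$.
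\end{proof}

\begin{remark}[Strict streams and branching programs]\label{rem:robp}
The first $M$ blocks of a test stream contain only insertions, and the last block moves each coordinate monotonically to its final value. A test stream is therefore strict whenever its final vector is nonnegative. So for $\cX\subseteq\Z_{\ge0}^n$, Theorem~\ref{thm:exact} and Corollary~\ref{cor:exact} need correctness only on strict streams.

Suppose next that the transitions may depend on the time, as in a read-once branching program. Note that $w$ is even and $\|X_j\|_1<nw$. Pad block $j$ with pairs $+e_1,-e_1$ so that it ends at time $jnw$ or $jnw+1$, and record which of the two occurs as an extra bit of $\sigma_j$. Then $\sigma_j$ is determined by $j$, $\sigma_{j-1}$, and $X_j$, and the output is determined by $\sigma_M$ and the last increment. Lemma~\ref{lem:decode} uses nothing else about the algorithm, so both results hold with $S+1$ in place of $S$.

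If the program has a fixed length $W\ge20(nK)^7$, pad the last block in the same way. As in~\cite{JLY26}, the sketch then serves the inputs that such a program can reach, namely those with $\sum_ix_i\equiv W\pmod2$.
\end{remark}

\subsection{Mollified reduction}\label{sec:mollified}

This reduction does not use Section~\ref{sec:bohr} or any Fourier analysis. Let $\gamma_R$ be the distribution on $\Z^n$ with weights proportional to $e^{-\pi\|u\|_2^2/R^2}$.

\begin{definition}[Average smoothness~\cite{JLY26}]
Let $x\sim\cI$ and $u\sim\gamma_R$ be independent. A metric problem is \emph{$(\epsilon,\delta)$-smooth} if the following event has probability at most $\delta$: $f(x)\ne*$, and either $f(x+u)=*$ or $d(f(x+u),f(x))>\epsilon$. A relation $\cR$ is \emph{$\delta$-smooth into} $\cR'$ if, with probability at least $1-\delta$, every output valid for $x+u$ under $\cR$ is valid for $x$ under $\cR'$.
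\end{definition}

\begin{theorem}\label{thm:mollified}
Let $R\ge n^8$ be a sufficiently large integer, and let $\cI$ be supported on integer vectors of Euclidean norm at most $R^{5/4}$. Suppose an $S$-bit algorithm solves a problem with probability at least $1-\delta$ on every stream of length at most $R^{7/2}$. Then there are an integer matrix with $O(S/\log R)$ rows and entries bounded by $R$, and a deterministic decoder, with the following guarantee for $x\sim\cI$.
\begin{enumerate}
\item For an $(\epsilon,\delta)$-smooth metric problem with accuracy $\epsilon$, the output is within $6\epsilon$ of $f(x)$ with probability at least $1-15\delta$.
\item For a relation that is $\delta$-smooth into $\cR'$, the output is valid under $\cR'$ with probability at least $1-5\delta-R^{-1/10}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $k=\lfloor R^{1/10}\rfloor$, $Q=\lfloor R^{4/5}\rfloor$, $w=2nk$, and $M=R^3$. Let $Z$ be $\gamma_R$ conditioned on $C_{R\log R}$. By the Gaussian tail bound, this cube has mass at least $2/3$. The test streams for $\cX=\operatorname{supp}\cI$ have length $O(n^2kR^3)\le R^{7/2}$.

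The coordinates of $Z$ are independent and unimodal. Their largest atom is at most $3/R$, because at least $R$ integers have weight at least $e^{-\pi/4}$. Shifting a unimodal law on $\Z$ by one moves it in total variation by its largest atom. Hence
\begin{equation}\label{eq:noise}
\dTV(Z,Z+u)\le3\|u\|_1/R\qquad(u\in\Z^n).
\end{equation}

\noindent\emph{The matrix.}
Fix an $(S+1)$-dense sequence with random sum $Y$, and take $h=h_\varphi$ and $\eta=O(R^{-23/16}\sqrt{\log R})$ from Lemma~\ref{lem:entropy}. Choose a maximal set $J\subseteq[n]$ such that the vectors in $\{0,\dots,k-1\}^n$ supported on $J$ are $(h,\eta)$-separated. Fact~\ref{fact:packing} gives $k^{|J|}\le2^{2S+5}$, so $|J|=O(S/\log R)$.

For each $i\notin J$, maximality gives a vector $b_i=t_ie_i+u_i$ with $h(b_i)\le\eta$, where $1\le t_i<k$ and $u_i\in C_{k-1}$ is supported on $J$. Writing $v_J$ for the restriction of $v$ to $J$, define
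\[
\cA(v)=Qv_J-\sum_{i\notin J}v_i\lfloor Qu_i/t_i\rfloor\in\Z^J.
\]
The entries of this matrix are bounded by $Qk\le R$.

\medskip\noindent\emph{Translation invariance.}
Let $\cA(v)=0$ and $\|v\|_2\le2R^{5/4}$, so that $\|v\|_1\le2R^{21/16}$. The real vector $\sum_{i\notin J}(v_i/t_i)b_i$ agrees with $v$ outside $J$. On each coordinate in $J$ it differs from $v$ by at most $\|v\|_1/Q$, because $\cA(v)=0$. Round each coefficient $v_i/t_i$ toward zero, and call the resulting integer combination $v'$. Then
\[
h(v')\le\eta\|v\|_1=O(R^{-1/8}\sqrt{\log R}),
\qquad
\|v-v'\|_1\le n\bigl(nk+\|v\|_1/Q\bigr)\le R^{2/3}.
\]
By Lemma~\ref{lem:entropy} and \eqref{eq:noise},
\[
\dTV(Y-Z,\ Y-Z+v)\le h(v')+3\|v-v'\|_1/R\le R^{-1/10}.
\]
Thus \eqref{eq:fiber} holds with $\tau=R^{-1/10}$.

\medskip\noindent\emph{Decoding.}
Truncating the noise raises the probability of the bad smoothness event to at most $3\delta/2$. So for $x\sim\cI$, except with probability $5\delta/2$, the output $o(x)$ is within $2\epsilon$ of $f(x)$ in case~(1), and is valid for $x$ under $\cR'$ in case~(2). Apply Lemma~\ref{lem:decode} with accuracy $2\epsilon$ or with the relation $\cR'$. Average its bounds over $x\sim\cI$, and fix the best choice of the randomness of the sketch.
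\end{proof}

\end{document}
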